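\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathbb{M}}
\newcommand{\MK}{\mathbb{M}_{\mathfrak{K}}}
\newcommand{\SK}{S_{\mathfrak{K}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\op}{\mathcal}
\newcommand{\tensor}{\otimes}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\uex}{\text{\mbox{!`}}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Koszulity for modular operads}
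\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ward's theorem that modular operads are the algebras over a Koszul operad. The homological part of the argument consists of one filtration, whose graded pieces are cones.
\end{abstract}

\maketitle

\section{Introduction.}

Modular operads are algebraic structures with a composition operation for every connected graph. Getzler and Kapranov \cite{GeK} introduced them as a common framework for graph complexes and moduli spaces of curves. To study them up to homotopy one needs a small resolution of the operad which governs them. Ward \cite{Ward} gave this operad a quadratic presentation, with colors in a groupoid, and obtained such a resolution from the following result.

\begin{theoremA}[Ward]
The groupoid colored operad $\M$ whose algebras are modular operads is Koszul.
\end{theoremA}

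Theorem A underlies the Massey products for graph homology of \cite{Ward} and the deformation theory of \cite{DSVV}. The purpose of this note is to simplify its proof.

The cobar construction of $\M^\ast$ splits into complexes $C(\gamma)$, spanned by the nestings of a graph $\gamma$, and the difficulty is to show that each has one dimensional homology. Ward writes down a deformation retract onto the complex of a smaller graph and verifies it case by case. Batanin, Markl and Obradovi\'c \cite{BMO,BM} work with the cellular chains of suitably oriented convex polytopes. Stoeckl \cite{Sto} extends Gr\"obner bases to groupoid colored operads, which gives a further route. The most elementary earlier proof known to us is that of Kaufmann and Ward \cite{KW}, which applies to all cubical Feynman categories. They set up a spectral sequence, compute its first page by induction, and identify that page and its differential with the chain complex of a simplex.

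Our argument is the following. Choose an edge $e$ of $\gamma$ such that the remaining edges form a connected set $L'$. The nestings which contain $L'$ span a copy of the complex of a smaller graph. In all other nestings, hold fixed the nests which avoid $e$. Among the nests containing $e$ which may still be added there is a smallest one, namely $e$ together with the fixed nests that touch it. This nest is a cone point, so the other nestings contribute no homology.

This is the entire computation (Proposition \ref{key}). It needs no polytope and no case analysis, and since the associated graded complex is already acyclic, there is no further differential to determine. The same computation shows that $\M$ has a basis of graphs and identifies its Koszul dual, so neither fact has to be assumed.

The complex $C(\gamma)$, the induction on edges and the subcomplex determined by $L'$ are taken from \cite{Ward}, where the smallest admissible nest containing $e$ also appears within the case analysis. Our contribution is the filtration which turns that nest into a cone point, and so replaces Ward's projection, his homotopy and their verification. Related work in combinatorial topology is discussed in Subsection \ref{relsec}. From the literature we use definitions only.

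\tableofcontents

\section{Modular operads and nested graphs.}

In this section we:
\begin{itemize}
\item Recall the meaning of Koszulity for groupoid colored operads.
\item Translate trees labeled by graphs into nested graphs.
\item Define the quadratic operad $\M$ and its odd variant $\MK$.
\end{itemize}

\subsection{Koszulity for groupoid colored operads.}
Our conventions are those of \cite[Section 2]{Ward}, after \cite{Pet,LV}. The ground field $k$ has characteristic $0$, differentials have degree $-1$, and $\Sigma$ raises degrees by one. For a finite set $L$, we write $\Det^{\pm1}(L)$ for the top exterior power of its span, placed in degree $\pm|L|$. Operads and cooperads have no units.

Let $\V$ be the groupoid with an object $(g,n)$ for all $g,n\geq 0$ with $2g+n\geq 3$, and with the automorphisms $Aut(g,n)=S_n$ as its only morphisms. A {\bf $\V$-colored sequence} $X$ assigns a graded vector space to each list of objects $\vec v=(v_1,\dots,v_r;v_0)$ with $r\geq 1$. It carries compatible actions of the groups $Aut(v_i)$ and of the permutations of $v_1,\dots,v_r$.

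The free operad $F(X)$ and the cofree conilpotent cooperad $F_c(X)$ have the same underlying sequence. It is a direct sum over rooted trees with numbered leaves, with at least one input at each vertex, and with edges, leaves and root colored by objects of $\V$. The summand of a tree is the tensor product of the values of $X$ at its vertices. Here we divide out by reordering the inputs of a vertex and by moving an automorphism from one end of an internal edge to the other. The trees with one internal edge span $F^1(X)$.

The bar construction $B(\op P)$ of an operad is $F_c(\Sigma\op P)$, with the differential which contracts an internal edge. The cobar construction $\Omega(\op Q)$ of a cooperad is $F(\Sigma^{-1}\op Q)$, with the differential which splits a vertex.

\begin{definition}\label{koszuldef}
Let $\op P=F(E)/\langle S\rangle$ with $S\subset F^1(E)$. Its {\bf Koszul dual cooperad} $\op P^{\uex}$ is the largest subcooperad of $F_c(\Sigma E)$ whose projection to $F^1(\Sigma E)\cong\Sigma^2F^1(E)$ lies in $\Sigma^2S$. We call $\op P$ {\bf Koszul} if the inclusion $\op P^{\uex}\to B(\op P)$ is a quasi-isomorphism for every $\vec v$.
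\end{definition}

\subsection{Graphs and nested graphs.}
Graphs are finite and connected and have at least one edge. They may have loops, parallel edges and legs. A {\bf flag} is a leg or half of an edge.

Let $v_i=(g_i,n_i)$. A {\bf marked graph} of type $\vec v$ is a graph $\gamma$ with numberings of its vertices by $1,\dots,r$, of the flags at vertex $i$ by $1,\dots,n_i$, and of its legs by $1,\dots,n_0$. We regard $g_i$ as the genus of vertex $i$ and require $g_0=b_1(\gamma)+\sum_{i\geq1}g_i$. Marked graphs have no nontrivial automorphisms, and we identify isomorphic ones. Counting flags gives
\begin{equation}\label{euler}
2g_0-2+n_0=\sum_{i=1}^r(2g_i-2+n_i).
\end{equation}
Every term on the right is positive, so only finitely many marked graphs have a given $v_0$.

Let $\G(\vec v)$ be the span of the marked graphs of type $\vec v$. The groups act by renumbering. Substituting a graph for a vertex, with leg $j$ taking the place of flag $j$, makes $\G$ a $\V$-colored operad.

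\begin{definition}
Let $\gamma$ be a graph with edge set $L$. Two subsets of $L$ {\bf touch} if the subgraphs they span have a common vertex. A {\bf nest} is a non-empty proper subset of $L$ which spans a connected subgraph. Two nests are {\bf compatible} if one contains the other or if they do not touch. A {\bf nesting} is a possibly empty set of pairwise compatible nests.
\end{definition}

\begin{lemma}\label{cover}
If the union of the nests of a nesting is non-empty and connected, then it belongs to the nesting.
\end{lemma}
\begin{proof}
Distinct maximal members of the nesting do not touch, so there is only one.
\end{proof}

Let $\fN$ be a nesting and let $P\in\fN\cup\{L\}$. Take the subgraph spanned by $P$, keeping all other flags at its vertices as legs. Then contract to a vertex each maximal one among the nests of $\fN$ properly contained in $P$. The result is the {\bf layer} at $P$. It has at least one edge by Lemma \ref{cover}, and every edge of $\gamma$ lies in exactly one layer. Hence $|\fN|+1\leq|L|$, with equality precisely when each layer has a single edge. In that case we call $\fN$ {\bf full}.

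\begin{lemma}\label{dictionary}
The space $F(\G)(\vec v)$ has a basis of pairs $(\gamma,\fN)$, where $\gamma$ is a marked graph of type $\vec v$ and $\fN$ is a nesting of $\gamma$. The vertices of the corresponding tree are the elements of $\fN\cup\{L\}$ and are labeled by the layers. Contracting an internal edge of the tree deletes the corresponding nest.
\end{lemma}
\begin{proof}
A basis of $F(\G)$ is given by trees labeled by marked graphs, up to reordering inputs and up to simultaneous renumbering at the two ends of an internal edge. Given such a tree, carry out all substitutions to obtain $\gamma$. To each tree vertex assign the set of edges of $\gamma$ contributed by it and by the tree vertices above it. These sets are connected. They grow strictly towards the root, because every label has an edge. The sets of two incomparable tree vertices do not touch, because they involve disjoint sets of leaves, that is, of vertices of $\gamma$. So the root gives $L$ and the other tree vertices give a nesting.

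Conversely, take $(\gamma,\fN)$. The elements of $\fN\cup\{L\}$ incident to a given vertex of $\gamma$ form a chain, so inclusion makes $\fN\cup\{L\}$ a tree with root $L$. Attach leaf $i$ to the smallest element incident to vertex $i$. Color the tree edge below a nest by the total genus and the number of legs of that nest, which is an object of $\V$ by Formula \ref{euler}. Label each tree vertex by its layer.

To make the layers into marked graphs we must number their vertices and number the legs of each nest $N$. The latter numbering is used twice: for the legs of the layer at $N$, and for the flags of the vertex to which $N$ is contracted in the next layer. These choices are exactly what is divided out in $F(\G)$. The two constructions are therefore mutually inverse. Finally, contracting a tree edge removes its upper vertex and changes none of the sets assigned to the others.
\end{proof}

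\subsection{The operads $\M$ and $\MK$.}
Let $E\subset\G$ be spanned by the marked graphs with one edge. These are the usual generating operations $\xi_{ij}$ and ${}_i\circ_j$ of a modular operad, followed by a renumbering of legs. By Lemma \ref{dictionary}, $F(E)$ has a basis of fully nested marked graphs. A graph with two edges has exactly two full nestings. Let $S\subset F^1(E)$ be spanned by their differences, one for each such marked graph, and define
\[
\M:=F(E)/\langle S\rangle.
\]
This is the presentation in \cite[Section 3.1]{Ward}. Its four families of relations correspond to the four connected graphs with two edges. Forgetting the nesting defines a map of operads $\M\to\G$.

The sequences $F(E)$, $\langle S\rangle$ and $\M$ are direct sums over marked graphs, and we indicate the summand of $\gamma$ by a subscript. In a fully nested graph the tree vertices correspond to the edges of $\gamma$, so
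\begin{equation}\label{twist}
F(\Sigma^{-1}E)_\gamma=F(E)_\gamma\tensor\Det^{-1}(L),
\end{equation}
and composition acts on the second factor by the wedge product. Let $\SK\subset F^1(\Sigma^{-1}E)$ be the sum of the spaces $S_\gamma\tensor\Det^{-1}(L)$, and define
\[
\MK:=F(\Sigma^{-1}E)/\langle\SK\rangle,\qquad\text{so that}\qquad(\MK)_\gamma=\M_\gamma\tensor\Det^{-1}(L).
\]
In $\MK$ the edges have degree $-1$ and anticommute. Its algebras are the $\mathfrak K$-twisted modular operads of \cite{GeK}.

\section{$\M$ is Koszul.}

In this section we:
\begin{itemize}
\item Compute the homology of the complex of nestings of a graph.
\item Deduce Theorem A and the resulting resolution of $\M$.
\item Compare the computation with known results on nested set complexes.
\end{itemize}

\subsection{The complex of nestings.}
Let $\gamma$ be a graph with edge set $L$. Form the exterior algebra on symbols of degree $-1$, namely $x_L$ and one symbol $x_N$ for each nest $N$. Impose $x_Nx_{N'}=0$ whenever $N$ and $N'$ are incompatible. For a nesting $\fN$, let $x_\fN$ be the product of its symbols, which is defined up to sign. Define
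\[
C(\gamma):=\bigoplus_{\text{nestings }\fN}k\cdot x_\fN x_L,\qquad d(u):=\sum_{\text{nests }N}x_N\,u.
\]
Thus $d$ adds a nest in all possible ways. The complex lies in degrees $-1,\dots,-|L|$.

\begin{proposition}\label{key}
The homology of $C(\gamma)$ is one dimensional and lies in degree $-|L|$.
\end{proposition}

\begin{proof}
We use induction on $|L|$. If $|L|=1$ there are no nests and $C(\gamma)=k\cdot x_L$. Otherwise let $L'$ be a nest of maximal size and let $\gamma'$ be the graph it spans. Any nest can be enlarged by an adjacent edge, so $L'=L\setminus\{e\}$ for some edge $e$.

A nest containing $e$ touches $L'$ but does not contain it, and so is incompatible with $L'$. The nestings which contain $L'$ therefore span the subcomplex $C(\gamma')\,x_L\cong\Sigma^{-1}C(\gamma')$. By induction, it suffices to show that the quotient $D:=C(\gamma)/C(\gamma')\,x_L$ is acyclic.

{\bf The filtration.} Filter $D$ by the number of nests which do not contain $e$. The associated graded differential adds only nests containing $e$. So the associated graded complex is a direct sum of complexes $D_\fA$, where $\fA$ runs over the nestings whose nests avoid $e$ and are different from $L'$. A basis of $D_\fA$ is given by the nestings obtained from $\fA$ by adjoining nests which contain $e$.

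{\bf The cone point.} Fix $\fA$, and let $N_0$ be the union of $\{e\}$ with all the nests of $\fA$ that touch $\{e\}$.
\begin{enumerate}
\item {\it $N_0$ is a nest.} It is connected. If it were all of $L$, then the union of $\fA$ would be $L'$, and Lemma \ref{cover} would give $L'\in\fA$.
\item {\it $N_0$ is compatible with $\fA$.} A maximal member of $\fA$ which touches $\{e\}$ lies in $N_0$. Any other maximal member touches neither $\{e\}$ nor these, so it does not touch $N_0$. Both properties pass to smaller nests.
\item {\it $N_0$ lies in every nest $N\ni e$ which is compatible with $\fA$.} If $A\in\fA$ touches $\{e\}$, then $A$ touches $N$. As $e\notin A$, compatibility forces $A\subset N$.
\end{enumerate}
Hence $N_0$ contains $e$ and is compatible with every nest occurring in $D_\fA$. The odd derivation $h=\partial/\partial x_{N_0}$, which deletes this nest, thus satisfies $dh+hd=\mathrm{id}$ on $D_\fA$. So each $D_\fA$ is acyclic, and since the filtration is finite, so is $D$.
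\end{proof}

\begin{example}
Let $\gamma$ be a path with consecutive edges $a,b,e$, and let $L'=ab$. Three of the eleven nestings contain $L'$. The other eight cancel as follows.
\[
\begin{array}{c|c|l}
\fA & N_0 & \text{basis of }D_\fA,\text{ paired by }h\\ \hline
\emptyset & e & \emptyset\leftrightarrow\{e\},\quad\{be\}\leftrightarrow\{e,be\}\\
\{a\} & e & \{a\}\leftrightarrow\{a,e\}\\
\{b\} & be & \{b\}\leftrightarrow\{b,be\}
\end{array}
\]
\end{example}

\subsection{Proof of Theorem A.}
Only finitely many nested marked graphs have a given output color. Linear duality therefore exchanges the operads and cooperads below, and $\Omega(\G^\ast)$ is the dual of $B(\G)$. We identify $E^\ast$ with $E$ by means of its basis.

\begin{theorem}\label{main}
The following statements hold.
\begin{enumerate}
\item The map $\M\to\G$ is an isomorphism.
\item The natural map $\Omega(\M^\ast)\to\MK$ is a quasi-isomorphism.
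\item We have $\M^{\uex}=\MK^\ast$, and $\M$ is Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf The cobar complex.} We first check that
\[
\Omega(\G^\ast)(\vec v)=\bigoplus_{\gamma\text{ of type }\vec v}C(\gamma).
\]
Use the basis dual to that of Lemma \ref{dictionary}. The groups at the internal edges act freely on numberings, so dualizing introduces no multiplicities. The desuspension places a symbol $x_P$ of degree $-1$ at each tree vertex $P\in\fN\cup\{L\}$, which identifies the two sides as graded vector spaces.

The cobar differential is the transpose of deleting a nest. It is the derivation which splits a layer $P$ by adding a nest $N$, replacing $x_P$ by $x_Nx_P$. (The opposite convention changes only the overall sign of the differential.) Moving $x_N$ to the front cancels the sign acquired by the derivation on its way to $x_P$. So the differential is $d$.

{\bf The lowest degree.} In degree $-|L|$, the complex $C(\gamma)$ is spanned by the full nestings. Renaming each $x_P$ as the single edge of the layer at $P$ identifies this space with the one in Formula \ref{twist}.

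A nesting $\fN$ in the next degree has one layer with two edges $a,b$, say the layer at $P$, and all its other layers have one edge. Exactly two nests $N_a,N_b$ can be added to it, according to whether $a$ or $b$ forms the new inner layer. The renaming sends $x_{N_a}x_P$ to $a\wedge b$ and $x_{N_b}x_P$ to $b\wedge a$, and it treats all other symbols alike in the two terms. Hence
\[
d(x_\fN x_L)=\bigl((\gamma,\fN\cup\{N_a\})-(\gamma,\fN\cup\{N_b\})\bigr)\tensor\omega
\]
for a generator $\omega$ of $\Det^{-1}(L)$. These differences are precisely the relations of $S$ inserted at one place in a tree, so they span $\langle S\rangle_\gamma$. We conclude that
\begin{equation}\label{bottom}
H_{-|L|}(C(\gamma))=\M_\gamma\tensor\Det^{-1}(L)=(\MK)_\gamma.
\end{equation}

{\bf Statements (1) and (2).} Proposition \ref{key} and Formula \ref{bottom} show that $\M_\gamma$ is one dimensional. It is spanned by full nestings, each of which maps to $\gamma\in\G$. This proves (1).

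The natural map $p\colon\Omega(\M^\ast)\to\MK$ is the operad map which sends the one edge graphs to the generators of $\MK$ and all other graphs to zero. On $C(\gamma)$ it is the projection onto the lowest homology group, by Formula \ref{bottom}. Proposition \ref{key} says that there is no other homology, which proves (2).

{\bf Statement (3).} On $F^1(\Sigma E)$ the bar differential is the composition map to $\M$, up to suspension, so its kernel is $\Sigma^2S$. We saw above that its transpose has image $\SK$. Thus $\Sigma^2S$ is the annihilator of $\SK$ in $F^1(\Sigma E)$.

A subsequence of $F_c(\Sigma E)$ is a subcooperad exactly when its annihilator is an ideal of $F(\Sigma^{-1}E)$. Its projection to $F^1(\Sigma E)$ lies in $\Sigma^2S$ exactly when its annihilator contains $\SK$. The largest such subcooperad is therefore the annihilator of $\langle\SK\rangle$, which says that $\M^{\uex}=\MK^\ast$. The inclusion $\M^{\uex}\to B(\M)$ of Definition \ref{koszuldef} is then the transpose of $p$, and so it is a quasi-isomorphism by (2).
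\end{proof}

\begin{corollary}
The natural map $\Omega(\MK^\ast)\to\M$ is a quasi-isomorphism.
\end{corollary}
\begin{proof}
By Theorem \ref{main}(1) we have $(\MK^\ast)_\gamma=\Det(L)$. The layers of a nesting partition $L$, so the tensor product of their determinant lines is $\Det(L)$, compatibly with splitting a layer. Hence $\Omega(\MK^\ast)_\gamma\cong C(\gamma)\tensor\Det(L)$. This complex lies in non-negative degrees, and by Proposition \ref{key} its homology is one dimensional and in degree $0$. It surjects onto the line $\M_\gamma$, and the claim follows.
\end{proof}

\begin{corollary}
The groupoid colored operad whose algebras are cyclic operads is Koszul.
\end{corollary}
\begin{proof}
This operad is the restriction of $\M$ to the colors $(0,n)$. If a marked graph has total genus $0$, then so do all its vertices and nests. The restriction therefore retains entire summands of the complexes in Theorem \ref{main}.
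\end{proof}

\subsection{Relationship to nested set complexes.}\label{relsec}
The nestings of $\gamma$ are the faces of a simplicial complex, and up to regrading $C(\gamma)$ is its augmented cochain complex. Proposition \ref{key} says that this simplicial complex has the cohomology of a sphere of dimension $|L|-2$.

That statement is known, in stronger forms. As observed in \cite[Section 3.4]{Ward}, the complex is dual to the boundary of one of the graph associahedra of Carr and Devadoss \cite{CD}. Feichtner and M\"uller \cite[Proposition 3.3]{FM} determine the homotopy type of any nested set complex by combining Quillen's fiber lemma with a coning argument of a similar spirit to ours. Coron, Ferroni and Li \cite{CFL} prove vertex decomposability for a large class of such complexes. None of these results is used above.

\begin{remark}
The proof of Proposition \ref{key} works over $\mathbb Z$, and it also yields an explicit contraction of $D$. Let $h$ act on each nesting by deleting the nest $N_0$ determined by its nests avoiding $e$. The chain map $\phi=dh+hd$ of $D$ is the identity on the associated graded complex, so $1-\phi$ is nilpotent. Then $h\phi^{-1}=h\sum_{j\geq0}(1-\phi)^j$ is a contracting homotopy.
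\end{remark}

\end{document}
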